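# Extra layers do not improve the fixed angle guarantee of QAOA at large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fixed angle and large loop conjectures state that the worst regular MaxCut instances for the quantum approximate optimization algorithm (QAOA) look locally like trees. The first was recently refuted at depth $p=2$, while the second remained open. In this work, we construct bipartite $d$-regular graphs on which QAOA can be solved up to an exponentially small error, for large $d$, generic angles and $2\le p\le d^{1/10}$. On these graphs every layer after the first only dephases the state. We deduce that at every fixed depth, the best guarantee of fixed angles in the usual scaling $\gamma=O(d^{-1/2})$ is $1/2+(1+o(1))/(2\sqrt{ed})$, the same as at depth one. With no restriction on the angles, we disprove the large loop conjecture at $p=2$ for all large $d$.

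## I. Introduction

The QAOA [1] is a variational algorithm for combinatorial optimization whose circuits are shallow enough for near-term devices. Its $2p$ angles are normally tuned to each instance. It would be much cheaper to choose them once, with a performance guarantee that covers a whole class of graphs.

Wurtz and Love [2] proved such a guarantee for MaxCut on 3-regular graphs at $p\le2$, using the angles that are optimal on a tree, and conjectured that the pattern continues. Wurtz and Lykov [3] gave numerical evidence for $p\le 11$. Their conjectural guarantee of $0.8828$ at $p=11$ exceeds that of Goemans and Williamson [4]. The tree value has since been computed to $p=17$ for $d=3$ [5]. At large degree it takes the form $1/2+\nu_p/\sqrt d$, with $\nu_p$ growing with depth [6] and, by a recent preprint [7], tending to the Parisi constant $0.763\ldots$

Less is known about graphs with short cycles. Song et al. [8] proved the fixed angle conjecture for $d=p=3$. Binkowski [9] proved it for $p=1$ and for $d\le2$, and refuted it at $p=2$ with the graph $K_{9,9}$. Senge [10] studied $K_{d,d}$ for larger $d$ at that depth. Both note that their examples do not refute the large loop conjecture. These results also leave open whether some other fixed angles achieve the tree value, or at least gain from depth.

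In this work, we show that at large degree the worst-case guarantee loses the entire gain from depth, and we disprove the large loop conjecture.

For a simple $d$-regular graph $\mathcal G$ with $M$ edges, let

$$C=\frac12\sum_{uv\in E}(1-Z_uZ_v),\qquad B=\sum_vX_v,\qquad |\theta\rangle=e^{-i\beta_pB}e^{-i\gamma_pC}\cdots e^{-i\beta_1B}e^{-i\gamma_1C}|+\rangle,$$

where $\theta=(\gamma,\beta)$. The cut fraction is $f^{\mathcal G}(\theta)=\langle\theta|C|\theta\rangle/M$, and the approximation ratio is $R^{\mathcal G}(\theta)=\langle\theta|C|\theta\rangle/C_{\max}$. They agree on bipartite graphs.

The expectation on an edge depends only on its light cone of radius $p$. All graphs of girth at least $2p+2$ therefore have the same cut fraction $f_p^{\rm tree}(\theta)$, whose maximum we call $f_p^*$. The conjectures of Refs. [2,3] assert the following for every $d$-regular $\mathcal G$.

**Large loop conjecture:** $\max_\theta R^{\mathcal G}(\theta)\ge f_p^*$.

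**Fixed angle conjecture:** $R^{\mathcal G}(\theta)\ge f_p^*$ when $\theta$ maximizes $f_p^{\rm tree}$.

At depth one, every edge of a triangle-free $d$-regular graph is cut with probability [11]

$$\tfrac12+\tfrac12\sin4\beta\,\sin\gamma\,\cos^{d-1}\gamma. \tag{1}$$

Hence $f_1^*=1/2+(\nu+o(1))/\sqrt d$, with $\nu=1/(2\sqrt e)\approx0.3033$.

Section II constructs the graphs and evaluates QAOA on them. Section III derives the performance at generic angles (Theorem 1), the best fixed angle guarantee (Theorem 2), and the failure of the large loop conjecture (Theorem 3). Section IV states what remains open. All arguments are analytic.

## II. Methodology

### A. Cluster graphs

Fix an integer $1\le t\le d^{1/4}$ and write $d=kt+r$ with $0\le r<t$. On each side of $K_{k+r,k+r}$, give $k$ vertices size $t$ and $r$ vertices size $1$. Let $H$ be a finite connected cover of this graph with girth at least $2p+2$, with sizes $n_a$ inherited from the base. Finite covers of arbitrarily large girth exist because free groups are residually finite.

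Replace each vertex $a$ of $H$ by a *cluster* of $n_a$ vertices, and each edge by a complete bipartite graph. The result $\mathcal G_t$ is connected, bipartite and $d$-regular. We call clusters of size $t$ *large*. Every cluster has $k$ large neighbors, and $f^{\mathcal G_1}=f_p^{\rm tree}$.

With $S_a=\sum_{u\in a}Z_u$, a cost layer equals $\exp(\frac{i\gamma}2\sum_{ab\in E(H)}S_aS_b)$ up to a phase. Each cluster stays in its symmetric subspace, which has the Dicke basis $S|m\rangle=m|m\rangle$. Dicke states were also used for $K_{9,9}$ in Ref. [9].

The mechanism is as follows. The first layer magnetizes each large cluster in a random direction. From the second layer on, a cluster feels a field so strong and random that its magnetization is in effect measured.

### B. Expectation values

We use the tree recursion of Refs. [5,6], with clusters in place of qubits. Light cones in $H$ are trees, so we may work in its universal cover, truncated far away.

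A *history* $x=(x_1,\dots,x_p)$ of a cluster is a list of eigenvalues of its operator $S$. With $P_m$ the projector onto $S=m$, define the cluster vector

$$\chi_x=e^{-i\beta_pB}P_{x_p}\cdots e^{-i\beta_1B}P_{x_1}|+\rangle,\qquad\|\chi_x\|\le1.$$

Let $b$ be adjacent to $a$. Let $\psi_x^b$ be the final state of the branch that starts at $b$ and leads away from $a$, when $S_a$ is replaced by the number $x_j$ in layer $j$. Define

$$I_b(x,x')=\langle\psi^b_{x'}|\psi^b_x\rangle,\qquad J_b=\prod_{c\text{ child of }b}I_c,\qquad \phi=\frac12\sum_j\gamma_j(x_jy_j-x'_jy'_j).$$

Then $|I_b|,|J_b|\le1$. Summing over the histories $y,y'$ of $b$ gives

$$I_b(x,x')=\sum_{y,y'}\langle\chi_{y'}|\chi_y\rangle J_b(y,y')e^{i\phi}=1-\sum_{y,y'}\langle\chi_{y'}|\chi_y\rangle J_b(y,y')(1-\cos\phi). \tag{2}$$

For $u\in a$ and $v\in b$, with $J_a$ taken over the branches leading away from $b$,

$$\langle Z_uZ_v\rangle=i\sum_{x,x',y,y'}\langle\chi_{x'}|Z_u|\chi_x\rangle J_a(x,x')\,\langle\chi_{y'}|Z_v|\chi_y\rangle J_b(y,y')\sin\phi. \tag{3}$$

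Here we used spin-flip symmetry. Negating $y,y'$ negates $\phi$ and $\langle\chi_{y'}|Z_v|\chi_y\rangle$, and preserves $J_b$ and $\langle\chi_{y'}|\chi_y\rangle$. We also used that the first sum in Eq. (2) equals $1$ if $\phi$ is set to zero.

Suppose $t\ge2$ and $|\gamma_j|\le\Lambda/\sqrt d$ with $\Lambda\ge1$. A cluster has at most $N=(t+1)^{2p}$ pairs of histories, and $|\phi|\le\Phi=pt^2\Lambda/\sqrt d$. Since $t+1\le t^2$ and $p\le t^p$,

$$N\Phi^2\le(t\Lambda)^{10p}/d,\qquad N^2\Phi\le(t\Lambda)^{11p}/\sqrt d. \tag{4}$$

If $x$ and $x'$ agree after layer $l$, the later layers cancel, and $I_b(x,x')$ may be computed at depth $l$.

Call a pair $(y,y')$ *classical* if $y_j=y_j'$ for all $j\ge2$. For such a pair only the first layer contributes to $J_b$, so

$$J_b(y,y')=\mathbb E\,e^{i\gamma_1h(y_1-y_1')/2}, \tag{5}$$

where $h$ is a sum of $d-n_a$ independent uniform signs.

Let $I_b^\circ$ be the first sum in Eq. (2) restricted to classical pairs. The restriction amounts to measuring $S_b$ before each of the layers $2,\dots,p$. The second form of Eq. (2), and the cancellation of later layers, therefore hold for $I_b^\circ$ as well.

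### C. Dephasing

We call $\theta$ *$(t,\delta)$-generic* if

$$\operatorname{dist}\!\big(\beta_j,\tfrac\pi2\mathbb Z\big)\ge\delta\quad(j<p),\qquad \operatorname{dist}\!\big(\gamma_j,\tfrac\pi{2n}\mathbb Z\big)\ge\frac\delta{\sqrt d}\quad(j\le p,\ 1\le n\le t).$$

This implies $|\sin2\beta_j|\ge\delta$ for $j<p$, and $|\sin2n\gamma_j|\ge\delta/\sqrt d$. Throughout this subsection, $2\le t\le d^{1/4}$, $0<\delta\le1$, and $\theta$ is $(t,\delta)$-generic.

**Lemma 1.** Let $\kappa=t^2\delta^8/(6400d)$. If $b$ is large and $x,x'$ last differ at a layer $l\ge2$, then $|I_b^\circ(x,x')|\le1-\kappa$.

*Proof.* Work at depth $l$. Put $\alpha=\gamma_l(x_l-x_l')/2$, which is $n\gamma_l$ for an integer $1\le|n|\le t$. Put $\rho=|\sin\alpha\sin2\beta_{l-1}|$. Then

$$w:=2\rho\sqrt{1-\rho^2}\ge|\sin2\alpha\sin2\beta_{l-1}|\ge\delta^2/\sqrt d. \tag{6}$$

If $\vartheta$ is $\gamma_1$ times a sum of at least $d/4$ independent uniform signs, then for every real $\vartheta_0$,

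$$\mathbb E\sin^2(\vartheta-\vartheta_0)\ge\tfrac12\big(1-|\cos2\gamma_1|^{d/4}\big)\ge\tfrac12\big(1-e^{-\delta^2/8}\big)\ge\delta^2/20. \tag{7}$$

Write $\xi_z=e^{-i\beta_1B}e^{i\gamma_1zS/2}|+\rangle$ for the state of $b$ after one layer in a field $z$.

*Case $l\ge3$.* By Eq. (5), the value $y_2=m$ has weight $\mathbb E\langle\xi_{h+x_1'}|P_m|\xi_{h+x_1}\rangle$. The modulus of this weight is at most

$$\pi(m)=\tfrac12\mathbb E\big(\|P_m\xi_{h+x_1}\|^2+\|P_m\xi_{h+x_1'}\|^2\big),$$

which is a probability distribution. Later steps contribute phases and the transition probabilities $|\langle y_{j+1}|e^{-i\beta_jB}|y_j\rangle|^2$. Summing over $y_l$ first gives

$$|I_b^\circ|\le\mathbb E\,|\langle m|g|m\rangle|,\qquad g=e^{i\beta_{l-1}B}e^{i\alpha S}e^{-i\beta_{l-1}B}, \tag{8}$$

where $m=y_{l-1}$ follows this Markov chain started from $\pi$.

Let $L=t(t+2)$. In the state $|m\rangle$, every component $S^\perp$ of the total spin perpendicular to the $Z$ axis has variance $V_m=(L-m^2)/2$. In the product state $\xi_z$,

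$$\langle S^2\rangle=t+t(t-1)\sin^22\beta_1\sin^2\gamma_1z.$$

Equation (7), applied to the cosine, gives $\mathbb EV_m\ge t^2\delta^2/40$ under $\pi$. One step $m\to m'$ of the chain satisfies

$$\mathbb E[V_{m'}\mid m]=V_m\cos^22\beta_j+\tfrac12(L-V_m)\sin^22\beta_j,$$

and $\frac12(L-V_m)\ge L/4$. The bound $\mathbb EV_m\ge t^2\delta^2/40$ thus persists at every step.

Since $g$ is a rotation, $g^\dagger Sg=(1-2\rho^2)S+wS^\perp$ for some perpendicular component. The distribution of $S$ in $g|m\rangle$ has variance $\mu_2=w^2V_m$. The vector $S^\perp|m\rangle$ lies in the span of $|m\pm2\rangle$, and $\|S^\perp\|=t$. Hence the fourth central moment is

$$\mu_4=\big\|w\big[(1-2\rho^2)(S-m)+wS^\perp\big]S^\perp|m\rangle\big\|^2\le w^2V_m(2+tw)^2.$$

By Cauchy–Schwarz, two independent samples from this distribution differ with probability at least $(2\mu_2)^2/(2\mu_4+6\mu_2^2)\ge\mu_2^2/(2\mu_4)$. They agree with probability at least $|\langle m|g|m\rangle|^4$. Therefore

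$$1-|\langle m|g|m\rangle|\ge\frac{w^2V_m}{8(2+tw)^2}\ge\frac{\delta^4V_m}{72d},$$

using Eq. (6) and the monotonicity of $w/(2+tw)$. Averaging in Eq. (8) gives $1-|I_b^\circ|\ge t^2\delta^6/(2880d)\ge\kappa$.

*Case $l=2$.* Now $I_b^\circ=\mathbb E\langle\xi_{h+x_1'}|e^{i\alpha S}|\xi_{h+x_1}\rangle=\mathbb E\,\zeta^t$. Here $\zeta=\langle+|e^{-i\vartheta Z/2}We^{i\vartheta Z/2}|+\rangle$ is a one-qubit overlap, $\vartheta=\gamma_1h$, and

$$W=e^{-i\gamma_1x_1'Z/2}e^{i\beta_1X}e^{i\alpha Z}e^{-i\beta_1X}e^{i\gamma_1x_1Z/2}\in SU(2).$$

The off-diagonal entries of $W$ have modulus $\rho$. Thus $\zeta=\zeta_0+i\rho\cos(\vartheta-\vartheta_0)$ for real constants $\zeta_0,\vartheta_0$ with $\zeta_0^2+\rho^2\le1$.

If $\rho\ge1/(4t)$, then Eq. (7) and $t^4\le d$ give

$$1-|I_b^\circ|\ge1-\mathbb E|\zeta|\ge\rho^2\delta^2/40\ge\delta^2/(640t^2)\ge\kappa.$$

If $\rho<1/(4t)$ and $|\zeta_0|<1/2$, then $|\zeta|<0.6$ and we are done.

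In the remaining case we may take $\zeta_0\ge1/2$, replacing $W$ by $-W$ if necessary. The argument $\varphi=\arctan(\rho\cos(\vartheta-\vartheta_0)/\zeta_0)$ of $\zeta$ obeys $|t\varphi|\le1/2$. On the relevant range, $\arctan$ has slope at least $16/17$. With a prime denoting an independent copy, and using $1-\cos s\ge s^2/3$ for $|s|\le1$,

$$1-|I_b^\circ|^2=\mathbb E\big[1-|\zeta\zeta'|^t\cos t(\varphi-\varphi')\big]\ge\frac{t^2}3\mathbb E(\varphi-\varphi')^2\ge\frac{t^2\rho^2}2\operatorname{Var}\cos(\vartheta-\vartheta_0).$$

Split $\vartheta=\vartheta_1+\vartheta_2$ into independent sums of at least $d/4$ terms each. The two terms of $\cos\vartheta=\cos\vartheta_1\cos\vartheta_2-\sin\vartheta_1\sin\vartheta_2$ are uncorrelated, so Eq. (7) gives $\operatorname{Var}\cos\vartheta\ge\delta^4/400$. Also $\operatorname{Var}\sin\vartheta\ge\delta^2/20$, and $\cos\vartheta$ and $\sin\vartheta$ are uncorrelated. Hence $\operatorname{Var}\cos(\vartheta-\vartheta_0)\ge\delta^4/400$.

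Finally, Eq. (6) gives $\rho^2\ge\delta^4/(4d)$, so $1-|I_b^\circ|^2\ge2\kappa$. ∎

Define

$$f^\circ(\theta)=\frac12+\frac12\sin4\beta_1\sin\gamma_1\cos^{d-1}\gamma_1\prod_{j=2}^p\cos^22\beta_j. \tag{9}$$

By Eq. (1), $f^\circ(\theta)\le f_1^*$ for every $\theta$.

**Proposition 2.** Let $K=10^{-6}t\delta^8$. If $|\gamma_j|\le\Lambda/\sqrt d$ with $\Lambda\ge1$, and $K\ge p\ln(t\Lambda)$, then

$$|f^{\mathcal G_t}(\theta)-f^\circ(\theta)|\le e^{-K}/\sqrt d.$$

*Proof.* We show by induction on $l\ge2$ that $|I_b(x,x')|\le1-\kappa/2$ whenever $b$ is large and $x,x'$ last differ at layer $l$. Every cluster has at least $k-1\ge d/(2t)$ large children. The claim for $l$ therefore implies, for every cluster and every pair that last differs at $l$,

$$|J|\le\exp(-t\delta^8/25600)\le e^{-12K}. \tag{10}$$

To prove the claim, use Eq. (2) at depth $l$. Pairs with $y_l\ne y_l'$ have $\langle\chi_{y'}|\chi_y\rangle=0$. Every other nonclassical pair last differs at one of the layers $2,\dots,l-1$, where Eq. (10) is already known. By Eq. (4),

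$$|I_b-I_b^\circ|\le\tfrac12N\Phi^2e^{-12K}\le\frac1{2d}\le\frac\kappa2.$$

The last step uses $t\delta^8\ge10^6\ln2$. Lemma 1 completes the induction.

Now drop from Eq. (3) every term in which either pair is nonclassical. The error is at most $N^2\Phi e^{-12K}\le e^{-K}/\sqrt d$. What remains is $\langle Z_uZ_v\rangle$ in the circuit that measures $S_a$ and $S_b$ before each of the layers $2,\dots,p$.

In that circuit, the two clusters are in Dicke states after each measurement, and the next cost layer leaves those states unchanged. Given the outcomes, mixer $j$ multiplies the means of $S_a$ and $S_b$ by $\cos2\beta_j$, independently. Thus $\langle Z_uZ_v\rangle=\langle S_aS_b\rangle/(n_an_b)$ is its depth-one value times $\prod_{j\ge2}\cos^22\beta_j$. Equation (1) gives Eq. (9). ∎

### D. Bounds without genericity

**Lemma 3.** Let $t\ge2$ and $\Lambda\ge1$. On the region $|\gamma_j|\le\Lambda/\sqrt d$, each partial derivative of $\sqrt d\,f^{\mathcal G_t}$ with respect to $\beta_j$ or $\sqrt d\gamma_j$ has modulus at most $(t\Lambda)^{24p^2}$.

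*Proof.* Let $\partial$ be such a derivative. The matrix elements between the $\chi$'s in Eqs. (2) and (3) have derivatives of modulus at most $2t$, and $|\partial\phi|\le\Phi$.

Truncate to the light cone. Let $A_i$ be $2t+2$ plus the largest $|\partial J|$ among clusters $i$ levels above the leaves, so that $A_0=2t+2\le t^3$. Equation (2) gives $|\partial I|\le N\Phi^2A_i/2$ at that level. Each $J$ is a product of at most $d$ factors of modulus at most one. By Eq. (4),

$$A_{i+1}\le A_0+dN\Phi^2A_i/2\le(t\Lambda)^{10p}A_i,$$

where the $A_i$ may be replaced by any upper bounds that are at least $A_0$. Equation (3) then gives

$$\tfrac12|\partial\langle Z_uZ_v\rangle|\le N^2\Phi A_p\le(t\Lambda)^{11p+10p^2+3}/\sqrt d.\qquad∎$$

The next bound is a version of the indistinguishability argument of Ref. [12].

**Lemma 4.** For every $\theta$, $f^{\mathcal G_t}(\theta)\le1/2+t/\sqrt d$.

*Proof.* Attach signs $\sigma_{ab}$ to the edges of $H$, and run QAOA with $\sum\sigma_{ab}S_aS_b$ in place of $\sum S_aS_b$. Each light cone in $H$ is a tree, on which the signs can be removed by flipping whole clusters. These flips preserve $B$ and $|+\rangle$. The signed and unsigned circuits therefore have the same expected energy.

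Choose the signs at random, and let $n=2M/d$ be the number of qubits. Every bit string has $\sum(S_aS_b)^2\le t^2M$. By Hoeffding's inequality, its signed energy exceeds $t\sqrt{2nM}=2tM/\sqrt d$ in modulus with probability at most $2e^{-n}$. Since $2^{n+1}e^{-n}<1$, some choice of signs obeys this bound for all strings. Dividing by $2M$ proves the lemma. ∎

### E. The tree at depth two

Shifting $\gamma_j$ by $\pi$ inserts $\prod_vZ_v^d$, which at most reverses the signs of the later mixers. On $d$-regular graphs we may therefore take $|\gamma_j|\le\pi/2$.

**Lemma 5.** (i) For large $d$, $f_2^*\ge1/2+0.34/\sqrt d$.

(ii) For each $\nu'>\nu$ there are $0<\delta\le1\le\Lambda$ with the following property for large $d$. If $|\gamma_j|\le\pi/2$ and $f_2^{\rm tree}(\theta)\ge1/2+\nu'/\sqrt d$, then $\delta\le\sqrt d|\gamma_j|\le\Lambda$ for $j=1,2$, and $\operatorname{dist}(\beta_1,\frac\pi2\mathbb Z)\ge\delta$.

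*Proof.* Put $q=d-1$, $c_j=\cos2\beta_j$, $s_j=\sin2\beta_j$, $z_j=\sqrt q\sin\gamma_j$, $\omega=\cos^q\gamma_1$ and $\lambda_\pm=(1\pm c_1)/2$. Define

$$A=\cos\gamma_2+is_1\omega\sin\gamma_1\sin\gamma_2,\qquad D_\pm=\cos\gamma_1\cos\gamma_2\mp c_1\sin\gamma_1\sin\gamma_2,$$

and $w_\pm=z_2\cos\gamma_1\pm c_1z_1\cos\gamma_2$. Marwaha's formula [13, Sec. 2] reads $\sqrt q\,(f_2^{\rm tree}-\frac12)=T_1+T_2+T_3+T_4$, where

$$\begin{aligned}
T_1&=c_2^2c_1s_1\omega z_1,\\
T_2&=c_2s_2\big(\lambda_+w_+D_+^q+\lambda_-w_-D_-^q\big),\\
T_3&=-c_2s_2s_1\operatorname{Re}\big[(s_1\omega z_1\cos\gamma_2+iz_2)A^q\big],\\
T_4&=-s_2^2s_1z_1\big(\lambda_+D_+^q-\lambda_-D_-^q\big)\operatorname{Re}A^q.
\end{aligned}$$

As $d\to\infty$ with $z_1,z_2$ bounded, the sum converges uniformly to a continuous function, since

$$\omega\to e^{-z_1^2/2},\qquad A^q\to e^{-z_2^2/2+is_1\omega z_1z_2},\qquad D_\pm^q\to e^{-(z_1^2+z_2^2)/2\mp c_1z_1z_2}.$$

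For (i), take $\beta_1=\pi/4$, $\beta_2=\pi/8$, $z_1=-0.6$ and $z_2=0.5$. With $\omega=e^{-0.18}$, the limit is

$$\tfrac12e^{-1/8}\big[0.5\,\omega+0.6\,\omega\cos(0.3\,\omega)-0.5\sin(0.3\,\omega)\big]=0.343\ldots$$

For (ii), note the identity $D_\pm^2=1-(w_\pm^2+s_1^2z_1^2)/q$. We have

$$|D_\pm|^q\le e^{-(w_\pm^2+s_1^2z_1^2)/2},\qquad|\omega|\le e^{-z_1^2/2},\qquad|A|^q\le e^{-z_2^2/4}.$$

In particular $|T_1|,|T_2|\le\nu$. If (ii) fails, there is a sequence with $d\to\infty$ and value at least $1/2+\nu'/\sqrt d$ that falls into one of three cases.

1. $|z_2|\to\infty$. Then $T_3,T_4\to0$. Along a subsequence, either $|z_1|\to\infty$ and $T_1\to0$, or $z_1$ is bounded, $|w_\pm|\to\infty$ and $T_2\to0$.
2. $z_2$ is bounded and $|z_1|\to\infty$. Then $\omega z_1\to0$ and $w_\pm^2+s_1^2z_1^2\to\infty$, so $T_1,T_2,T_4\to0$. Also $|\operatorname{Im}A^q|\le q|\operatorname{Im}A|\le|\omega z_1z_2|\to0$, so $T_3\to0$.
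3. Both are bounded, and one of $z_1,z_2,s_1$ tends to zero. By continuity we may set that quantity to zero without changing the limit. The circuit then reduces to depth one.

In each case the limit is at most $\nu$, a contradiction. ∎

## III. Results

### A. Performance at generic angles

Call $\theta$ *generic* if it is $(\lfloor d^{1/5}\rfloor,d^{-1/100})$-generic. For large $d$, this includes every schedule $\gamma_j=\tilde\gamma_j/\sqrt d$ with constants $\tilde\gamma_j\ne0$ and $\beta_j\notin\frac\pi2\mathbb Z$. Generic angles may also be large.

**Theorem 1.** For all sufficiently large $d$ and all $2\le p\le d^{1/10}$, there is a connected bipartite $d$-regular graph $\mathcal G$ on which every generic $\theta$ satisfies

$$\Big|R^{\mathcal G}(\theta)-\frac12-\frac12\sin4\beta_1\sin\gamma_1\cos^{d-1}\gamma_1\prod_{j=2}^p\cos^22\beta_j\Big|\le\exp(-d^{1/10}).$$

*Proof.* Reduce each $\gamma_j$ modulo $2\pi$. Apply Proposition 2 with $t=\lfloor d^{1/5}\rfloor$, $\delta=d^{-1/100}$ and $\Lambda=\pi\sqrt d$. Then $K$ is of order $d^{3/25}$, which for large $d$ exceeds $d^{1/10}\ln(t\Lambda)$. ∎

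On this graph, each layer after the first multiplies the advantage over a random cut by $\cos^22\beta_j$. Since $f_p^*\ge f_2^*$, Lemma 5(i) shows that no generic angles attain the conjectured guarantee at any of these depths.

The theorem also limits arbitrary angles. The points $\pi m/(2n)$ with $n\le t$ are at least $\pi/(2t^2)$ apart. Every $\theta$ can therefore be made generic by moving each $\beta_j$ and each $\sqrt d\gamma_j$ by at most $d^{-1/100}$. Hence no guarantee above $f_1^*+\exp(-d^{1/10})$ survives calibration errors of this size, whatever the angles.

### B. Guaranteed performance

One might try to evade Theorem 1 by making some layers nearly trivial. Letting the cluster size depend on the angles rules this out.

**Theorem 2.** Fix $p\ge2$ and let $\epsilon_p=(1000p^2)^{-p}$. For all sufficiently large $d$,

$$f_1^*\ \le\ \sup_{\theta:\ \max_j|\gamma_j|\le d^{-1/2+\epsilon_p}}\ \inf_{\mathcal G\ d\text{-regular}}R^{\mathcal G}(\theta)\ \le\ f_1^*+d^{-1/2-\epsilon_p}.$$

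At $p=2$, the supremum over all angles is also $f_1^*+o(d^{-1/2})$.

*Proof.* The optimal depth-one tree angles have ratio at least $f_1^*$ on every $d$-regular graph [9]. Padding them with zeros gives the lower bound.

For the upper bound, set $\Lambda=pd^{\epsilon_p}$. For $0\le i<p$, set

$$\tau_i=\tfrac15(1000p^2)^{-i},\qquad t_i=\lfloor d^{\tau_i}\rfloor,\qquad\delta_i=t_i^{-1/16}.$$

For large $d$, $\Lambda\le t_i\le d^{1/5}$. We shorten the circuit in stages, keeping $\sum_j|\gamma_j|\le\Lambda/\sqrt d$. At stage $i$ it has depth $p-i$. We stop if the depth is one or the angles are $(t_i,\delta_i)$-generic.

Otherwise, because $\Lambda/\sqrt d<\pi/(4t_i)$, either some $\sqrt d|\gamma_j|<\delta_i$, or some mixer angle before the last is within $\delta_i$ of $\frac\pi2\mathbb Z$. Round that angle to $0$ or to $\frac\pi2\mathbb Z$, respectively.

- If $\gamma_j=0$, two mixers merge, or the first mixer acts trivially on $|+\rangle$.
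- If $\beta_j\in\frac\pi2\mathbb Z$, the mixer is a power of the global spin flip up to a phase. It can be deleted, and two cost layers merge.

In both cases the depth drops by one and $\sum_j|\gamma_j|$ does not increase.

Suppose we stop at stage $i$, and take $\mathcal G=\mathcal G_{t_i}$. At depth one, the reduced circuit has cut fraction at most $f_1^*$. At greater depth, Proposition 2 applies with $K=10^{-6}\sqrt{t_i}$ and bounds it by $f_1^*+e^{-K}/\sqrt d$.

If $i\ge1$, each rounding moved a coordinate by at most $\delta_{i-1}\le2d^{-62p^2\tau_i}$. By Lemma 3, the roundings changed $\sqrt d\,f^{\mathcal G}$ in total by at most

$$p\,\delta_{i-1}\,t_i^{48p^2}\le2p\,d^{-14p^2\tau_i}.$$

Since $\tau_i\ge200p^2\epsilon_p$, both this quantity and $e^{-K}$ are $o(d^{-\epsilon_p})$. This proves the upper bound.

Finally, let $p=2$ and $\nu'>\nu$. By Lemma 5(ii), any angles either have ratio below $1/2+\nu'/\sqrt d$ on $\mathcal G_1$, or are equivalent to angles in the range just treated. ∎

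The range in Theorem 2 contains the scaling $\gamma_j=\tilde\gamma_j/\sqrt d$ in which the coefficients $\nu_p$ are defined [6]. In this scaling, the tree coefficient grows with depth, while the best guaranteed coefficient equals $\nu\approx0.3033$ at every depth.

### C. Fixed angles vs. global optima

We now allow the angles to be optimized for each graph.

**Theorem 3.** There is a constant $c>0$ such that, for all sufficiently large $d$, some connected bipartite $d$-regular graph $\mathcal G$ satisfies, at depth two,

$$\max_{\theta\in\mathbb R^4}R^{\mathcal G}(\theta)\le f_2^*-c/\sqrt d.$$

In particular, the large loop conjecture is false.

*Proof.* Take $\delta,\Lambda$ from Lemma 5(ii) with $\nu'=0.32$. Choose a constant $t$ such that $K=10^{-6}t\delta^8$ satisfies $K\ge2\ln(t\Lambda)$ and $e^{-K}\le0.005$. Write

$$a(\theta)=\sqrt d\,\big(f_2^{\rm tree}(\theta)-\tfrac12\big),\qquad b(\theta)=\sqrt d\,\big(f^{\mathcal G_t}(\theta)-\tfrac12\big),$$

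and let $a^*=\max_\theta a(\theta)\ge0.34$. Form a disjoint union of copies of $\mathcal G_1$ and $\mathcal G_t$, with a fraction $\eta=1/(100t)$ of the edges in the latter. Its ratio is $1/2+[(1-\eta)a+\eta b]/\sqrt d$. As before, we may assume $|\gamma_j|\le\pi/2$.

If $a(\theta)\ge0.32$, then $\theta$ is $(t,\delta)$-generic for large $d$, by Lemma 5(ii). Proposition 2 gives $b(\theta)\le\nu+0.005+o(1)\le0.31$. Hence

$$(1-\eta)a+\eta b\le a^*-0.03\,\eta.$$

If $a(\theta)<0.32$, Lemma 4 gives

$$(1-\eta)a+\eta b\le0.32+\eta t=0.33\le a^*-0.01.$$

It remains to connect the components. Choose an edge $u_iv_i$ in component $i$, with $u_i$ on the left side. Replace these edges cyclically by $u_iv_{i+1}$. Regular bipartite graphs of degree at least two have no bridges, so the result is connected, bipartite and $d$-regular.

Only $O(d^2)$ light cones per component have changed. By taking the covers $H$ to have very large girth, we make every component as large as we wish. The change in cut fraction is then below $0.01\,\eta/\sqrt d$ for all $\theta$. The theorem follows with $c=0.02\,\eta$. ∎

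A similar argument relates the two conjectures at every degree and depth.

**Proposition 6.** Suppose a $d$-regular graph $\mathcal G$ has $R^{\mathcal G}(\theta)<f_p^*$ at every maximizer $\theta$ of $f_p^{\rm tree}$. Then the large loop conjecture fails at $(d,p)$.

*Proof.* Add disjoint bipartite $d$-regular graphs of girth at least $2p+2$, with $M'$ edges in total. For the union, $\langle C\rangle-f_p^*C_{\max}$ equals

$$C_{\max}^{\mathcal G}\big(R^{\mathcal G}(\theta)-f_p^*\big)+M'\big(f_p^{\rm tree}(\theta)-f_p^*\big).$$

The first term is bounded, and is negative on an open neighborhood of the maximizers in the torus of angles. The second is never positive. By compactness, it tends uniformly to $-\infty$ outside that neighborhood as $M'\to\infty$. For large $M'$, the sum is negative for every $\theta$. ∎

The two conjectures are therefore equivalent whenever the tree maximizer is unique up to the symmetries shared by all $d$-regular graphs. This applies in particular to $d=3$. Combined with Theorem 1, the proposition also shows that both conjectures fail for large $d$ at each depth $2\le p\le d^{1/10}$ where the tree maximizers are generic.

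## IV. Conclusion

We have shown that at large degree, the gain of QAOA with depth on trees does not give a worst-case guarantee. Clusters of vertices with common neighbors turn the later layers into measurements. At every fixed depth, the best fixed angle guarantee in the usual scaling is that of depth one, to leading order. At depth two, even optimizing the angles for each instance does not restore the tree value.

Two limitations remain. First, for $p\ge3$, Theorems 1 and 2 do not cover angles that are nongeneric and also include some $|\gamma_j|>d^{-1/2+\epsilon_p}$. We have not proved that the exact tree maximizers avoid this set. At these depths, our refutation thus applies to angles in the usual scaling and to generic angles. At $p=2$ it needs no such restriction.

Second, our degree thresholds are very large, and we have not tried to optimize them. The 3-regular conjectures for $p\ge4$, including the guarantee of $0.8828$ at $p=11$, remain open. Any proof of them must use the small degree.
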